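# Row quotients of cyclotomic Hecke algebras and Schur–Weyl duality over any ring

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

The $q$-rook monoid algebra $R_k(q)$ deforms the algebra of partial permutations of $k$ letters. Halverson and Ram [HR] identified it, over $\mathbb C$, with the quotient of a type $B$ Hecke algebra which keeps the pairs of partitions having at most one row in a specified component. They deduced a semisimplicity criterion, and they recognized its Schur–Weyl duality as a case of the duality of Sakamoto and Shoji [SS] for $\mathfrak{gl}(m_1)\oplus\cdots\oplus\mathfrak{gl}(m_r)$. The representations of the cyclotomic Hecke algebra $H_k$ which occur in that duality are indexed by

$$\hat A_k^m=\{\,r\text{-tuples of partitions }\lambda\text{ with }k\text{ boxes in all}\mid \ell(\lambda^{(i)})\le m_i\text{ for all }i\,\}.$$

In this paper we give a presentation, a basis and a Schur–Weyl duality for the algebra attached to every such set. The results hold over any commutative ring, and the only condition on the parameters is that $q$ be invertible.

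The case $r=1$ is due to Härterich [Hä]. Lacabanne and Vaz [LV] defined these *row quotients* for all $m$ when $H_k$ is semisimple, and realized them as centralizer algebras. They gave a presentation for $m=(1,\dots,1)$ under a further condition on the parameters. Poulain d'Andecy and Zaimi [PZ] found bases over a Laurent polynomial ring for $m=(k,1)$ and $m=(1,1)$, and introduced the quotients for $m=(n-1,1)$. For parameters which are powers of $q^2$, Bowman [Bo] constructed graded cellular bases of $H_k$ and of certain quotients of this kind.

For the cyclotomic $q$-Schur algebras of [DJM], the double centralizer property is known when there are enough rows for the regular module to be a summand of tensor space ([Ma, Theorem 5.3]; see also [Wa]). Brundan and Kleshchev [BK] proved a duality with any number of rows for the degenerate Hecke algebra over $\mathbb C$. They start from Vust's theorem, which they note holds over any ring, and their centralizer algebra is defined as an image.

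Our results are as follows. Write $d_\lambda$ for the number of standard tableaux of shape $\lambda$.

(a) We define a quotient $A_k^m$ of the affine Hecke algebra by $k$ explicit relations (1.2). Over every commutative ring it is free of rank $\sum_{\lambda\in\hat A_k^m}d_\lambda^2$ and cellular (Theorem 2.2). The $q$-rook monoid algebra is the case $m=(k,1)$, $(u_1,u_2)=(1,0)$.

(b) For $r\ge2$ we determine, over every field, when $A_k^m$ is semisimple (Theorem 2.3).

(c) For every $m$ and over every commutative ring, $H_k$ maps onto the centralizer of the cyclotomic $q$-Schur algebra on a tensor space of rank $(m_1+\cdots+m_r)^k$. The kernel is generated by the relations (1.2), so the centralizer is $A_k^m$ (Theorem 3.5).

The proofs use a form of Webster's weighted Hecke algebras [We1, We2], described by divisibility conditions in the manner of [GKV]. The idea of obtaining a cellular basis by pushing strands to the left is Webster's; see also [Bo, MT]. Here it is carried out over the generic ring, with a cutoff. The relations and the duality come from two further arguments, which push strands to the right. At $q=1$, $u_i=0$, the relations have the shape of the equations for nilpotent orbit closures proposed by Tanisaki and established by Weyman [Wy].

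## 1. Presentations of the row quotients

### *The algebra $A_k^m$*

Fix positive integers $k$ and $m_1,\dots,m_r$. Let $\mathcal Z=\mathbb Z[q^{\pm1},u_1,\dots,u_r]$, with fraction field $\mathbb K$. The symbol $\doteq$ means equality up to a unit of $\mathcal Z$. For a commutative $\mathcal Z$-algebra $R$, a subscript $R$ denotes $R\otimes_{\mathcal Z}-$.

The affine Hecke algebra $\tilde H_k$ has generators $X_1,T_1,\dots,T_{k-1}$. Its relations are the braid relations among the $T_a$ and

$$T_a^2=(q-q^{-1})T_a+1,\qquad X_1T_1X_1T_1=T_1X_1T_1X_1,\qquad X_1T_a=T_aX_1\quad(a>1).$$

Put $X_{a+1}=T_aX_aT_a$ and $P=\mathcal Z[X_1,\dots,X_k]$. The $X_a$ commute, symmetric polynomials are central, and $\tilde H_k=\sum_{w\in S_k}PT_w$. The algebra $H_k$ is the quotient by $\prod_i(X_1-u_i)$. It has bases $\{X^\alpha T_w\}$ and $\{T_wX^\alpha\}$, where $0\le\alpha_a<r$ [AK].

For $1\le j\le k$ define

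$$E_j=\sum_{w\in S_j}(-q)^{-\ell(w)}T_w,\qquad F_j(z)=\prod_{i=1}^r\ \prod_{a=0}^{\min(m_i,j)-1}(z-q^{-2a}u_i).\tag{1.1}$$

The divided difference $F_j[X_1,\dots,X_j]=\sum_{a\le j}F_j(X_a)\big/\prod_{b\le j,\,b\ne a}(X_a-X_b)$ is a symmetric polynomial in $X_1,\dots,X_j$. Let

$$\rho_j=E_j\,F_j[X_1,\dots,X_j],\qquad I=\langle\rho_1,\dots,\rho_k\rangle,\qquad A_k^m=\tilde H_k/I.\tag{1.2}$$

Since $\rho_1=\prod_i(X_1-u_i)$, this is a quotient of $H_k$. If $j=m_1+\cdots+m_r+1$, then $\rho_j$ is the antisymmetrizer $E_j$.

### *A category containing $\tilde H_k$*

Let $\partial_a=(X_a-X_{a+1})^{-1}(1-s_a)$, and let $\mathcal N=\bigoplus_wP\partial_w$ be the nil Hecke algebra. Recall that $P$ is free over $P^{S_k}$ and that $\mathcal N=\operatorname{End}_{P^{S_k}}(P)$; the same holds for Young subgroups [Ro, §3.1]. The polynomial representation $\tilde H_k\to\mathcal N$ is given by

$$q(T_a-q)=(X_{a+1}-q^2X_a)\,\partial_a.\tag{1.3}$$

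Put $\theta_i=m_i-1+(i-1)/r$. We use three kinds of *walls* in $\mathbb R^k$, where $a\ne b$:

- *mirrors* $p_a=p_b$;
- *red walls* $p_a-\theta_i=0$, with label $X_a-u_i$;
- *ghost walls* $p_b-p_a-1=0$, with label $X_b-q^2X_a$.

The positive side of a labelled wall is the side where the displayed function is positive. A vector is *generic* if no coordinate is in $\frac1r\mathbb Z$ and no two coordinates are congruent modulo $\mathbb Z$. A *point* is an increasing generic vector, and its coordinates are its *strands*. When a generic vector is used as a point, its increasing rearrangement is meant.

For generic $p,p'$, let $\Phi(p',p)$ be the product of the labels of the walls with $p$ on the negative side and $p'$ on the positive side. Let $\Delta=\prod_{a<b}(X_a-X_b)$ and $(wp)_{w(a)}=p_a$. For points $p,p'$ define

$$\mathcal A(p',p)=\Big\{\sum_wf_w\,w\in\mathcal N\ \Big|\ f_w\in\Phi(p',wp)\,P[\Delta^{-1}]\text{ for all }w\Big\}.\tag{1.4}$$

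Since $\Phi$ is $S_k$-equivariant and $\Phi(p'',p)$ divides $\Phi(p'',p')\Phi(p',p)$, these are the morphism spaces $p\to p'$ of a category $\mathcal A$. Points in the same chamber are canonically isomorphic. For an ideal $\mathcal J$ of $\mathcal A$, we write $p\in\mathcal J$ when $1_p\in\mathcal J$.

A path between generic vectors which crosses walls one at a time defines a morphism. Keep the coordinates sorted, and compose the following factors:

- the label, when a labelled wall is crossed towards its positive side;
- $1$, when it is crossed towards its negative side;
- $\partial_a$, when the $a$th and $(a+1)$st smallest coordinates cross.

A path is *reduced* if it crosses no wall twice. A generic vector $y$ is *between* $x$ and $z$ if no wall separates it from both. In that case reduced paths from $x$ to $y$ and from $y$ to $z$ combine to a reduced path.

**Lemma 1.5.** *For each $w\in S_k$ choose any reduced path from $p$ to $w^{-1}p'$, and let $\psi_w$ be its morphism. The $\psi_w$ are a basis of $\mathcal A(p',p)$ both as a left and as a right $P$-module.*

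*Proof.* The mirror crossings spell a reduced word for $w$. Moving the labels to the left gives
$$\psi_w\in\Phi(p',wp)\,\partial_w+\sum_{\ell(v)<\ell(w)}P\partial_v.$$
Suppose $\sum g_v\partial_v\in\mathcal A(p',p)$ and $w$ is of maximal length with $g_w\ne0$. The coefficient of $w$ is $g_w$ divided by a factor of $\Delta$. The labels are coprime to $\Delta$, so $\Phi(p',wp)$ divides $g_w$. Subtract a left or right multiple of $\psi_w$ and repeat. ∎

Let $h$ be a point to the right of all the $\theta_i$, with all gaps greater than $1$. Such points lie in one chamber, so $h$ may be taken as far right as is convenient. Put $D_j=\prod_{a<b\le j}(X_b-q^2X_a)$.

**Lemma 1.6.**

(a) *$\mathcal A(h,h)=\tilde H_k$.*

(b) *$E_j\doteq D_j\partial_{w_0}$, where $w_0$ is the longest element of $S_j$.*

(c) *There is an anti-involution $*$ of $\mathcal A$ which fixes $P$ and reverses paths. It fixes each $T_a$.*

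*Proof.* (a) Exchanging two neighbouring strands of $h$ gives (1.3). Products of these exchanges along reduced words come from reduced paths. By Lemma 1.5, the images of the $T_w$ are a $P$-basis of $\mathcal A(h,h)$.

(b) For each $a<j$, the element $E_j$ is a left multiple of $T_a-q$, hence of $\partial_a$. So $E_j\in P\partial_{w_0}$. Now compare leading terms.

(c) Let $\dagger$ be the anti-automorphism which fixes rational functions and sends $w$ to $\operatorname{sgn}(w)w^{-1}$. It fixes each $\partial_a$. Let $\Phi_p$ be the product of the labels of the walls with $p$ on the positive side. For $x\in\mathcal A(p',p)$ put $x^*=\Phi_p\,x^\dagger\,\Phi_{p'}^{-1}$. This reverses each single crossing, and the crossings generate $\mathcal A$ over $P$. ∎

### *Words*

Fix $0<\delta<1/(4rk)$, a number $\xi\in\frac1r\mathbb Z$ and a sign $\sigma$. A word $\mathbf c=c_1\cdots c_j$ of integers stands for the point with strands at
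$$\xi+c_a+\sigma a\delta\qquad(1\le a\le j),$$
together with $k-j$ fixed strands. The fixed strands are either far to the right or at distance more than $2k\delta$ from $\xi+\mathbb Z$. Let $Y_a$ be $q^{-2c_a}$ times the variable of the strand belonging to the $a$th letter.

**Lemma 1.7.** *Let $\mathcal J$ be an ideal of $\mathcal A$.*

(a) *Exchanging consecutive letters which differ by at least $2$ does not change the chamber.*

(b) *Exchanging consecutive letters $c_a,c_{a+1}$ which differ by $1$ crosses exactly one wall. If the new word is in $\mathcal J$, then $(Y_a-Y_{a+1})1_{\mathbf c}\in\mathcal J$.*

(c) *Suppose $c_a=c_{a+1}$ and $(Y_a-f)1_{\mathbf c}\in\mathcal J$, where $f\in P$ is symmetric in $Y_a,Y_{a+1}$. Then $\mathbf c\in\mathcal J$.*

(d) *Suppose $\mathbf c$ has a factor $c^ac'c^b$ with $c'=c\pm1$. If the two words obtained by replacing this factor with $c'c^{a+b}$ and with $c^{a+b}c'$ are in $\mathcal J$, then $\mathbf c\in\mathcal J$.*

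*Proof.* Part (a) is immediate from the list of walls. In (b) the wall is a ghost wall with label $\doteq Y_a-Y_{a+1}$, and crossing it and returning gives this label.

(c) The divided difference $\partial$ in $Y_a,Y_{a+1}$ is an endomorphism of $\mathbf c$. We have $\partial(Y_a-f)\partial=\partial$ and $1=\partial Y_a-Y_{a+1}\partial$.

(d) Let $x_1,\dots,x_{a+b}$ be the variables $Y$ of these letters $c$, each diminished by the variable $Y$ of $c'$. Put $\alpha=x_1\cdots x_a$ and $\beta=x_{a+1}\cdots x_{a+b}$, and let $S\subseteq P$ be the ring of polynomials symmetric in the $x_l$.

The nil Hecke algebra $\mathcal N'=\operatorname{End}_S(P)$ consists of endomorphisms of each of the two new words. The letter $c'$ moves in opposite directions to reach them. Going there, applying $\mathcal N'$ and returning therefore shows that $\mathcal J(\mathbf c,\mathbf c)$ contains either $\mathcal N'\alpha+\beta\mathcal N'$ or $\alpha\mathcal N'+\mathcal N'\beta$. By symmetry it suffices to show that the first set contains $1$.

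Each $P/x_lP$ is free over $S/\alpha\beta S$, so $P/\alpha P$ is also free. Hence
$$0\to P/\beta P\xrightarrow{\ \alpha\ }P/\alpha\beta P\to P/\alpha P\to0$$
splits over $S$. Lift a retraction to $\varphi\in\mathcal N'$. Then $1-\varphi\alpha$ has image in $\beta P$, so it lies in $\beta\mathcal N'$. ∎

The *content* of a box is its column number minus its row number. A word is *standard* if it lists, in order, the contents of the boxes of a standard tableau of a single partition. By [OV] this holds if and only if:

- $c_1=0$;
- every later letter $c$ is preceded somewhere by $c-1$ or $c+1$;
- both $c-1$ and $c+1$ occur between any two occurrences of $c$.

The addable boxes of a partition have contents at least $2$ apart. So exchanging two consecutive letters which differ by $1$ in a standard word gives a nonstandard word. The next lemma is the usual computation in a level one cyclotomic KLR algebra.

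**Lemma 1.8.** *Consider all words with a given multiset of letters. Suppose that $\mathcal J$ contains those with $c_1\ne0$ and those with $c_1=c_2=0$. Then $\mathcal J$ contains all the nonstandard ones, and $(Y_a-Y_1)1_{\mathbf c}\in\mathcal J$ for all standard $\mathbf c$ and all $a$.*

*Proof.* We prove by induction on $a$, for all the words at once:

(i) if $c_1\cdots c_a$ is not standard, then $\mathbf c\in\mathcal J$;

(ii) if $c_1\cdots c_a$ is standard, then $(Y_a-Y_1)1_{\mathbf c}\in\mathcal J$.

The case $a=1$ is clear. Let $a>1$.

First, any word with $c_{b-1}=c_b$ for some $b\le a$ is in $\mathcal J$. For $b=2$ this is the hypothesis. For $b>2$, use (i) for $b-1$, or (ii) for $b-1$ together with Lemma 1.7(c). By Lemma 1.7(d), any word with a factor $c\,(c\pm1)\,c$ among its first $a$ letters is also in $\mathcal J$.

For (i), we may assume that $c_1\cdots c_{a-1}$ is standard. Put $c=c_a$. If $c$ has not occurred earlier, then $c\neq0$ and neither of $c\pm1$ has occurred, so $c$ can be moved to the front by Lemma 1.7(a). Otherwise, look between $c_a$ and the previous occurrence of $c$. One of $c\pm1$ is absent there, and the other occurs at most once. Lemma 1.7(a) then produces a factor $cc$ or $c\,(c\pm1)\,c$ among the first $a$ letters.

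For (ii), let $b<a$ be maximal with $|c_b-c_a|\le1$. Then $c_b=c_a\pm1$. Move $c_a$ next to $c_b$ and exchange them. The first $b$ letters of the new word are not standard, so Lemma 1.7(b) gives $(Y_a-Y_b)1_{\mathbf c}\in\mathcal J$. Now apply (ii) for $b$. ∎

Call $\mathcal J$ *saturated* if $\mathcal A(h,p)\subseteq\mathcal J$ implies $p\in\mathcal J$.

**Lemma 1.9.** *Let $\mathcal J$ be saturated. Suppose that for every $w$ some vector between $p$ and $w^{-1}h$ is in $\mathcal J$. Then $p\in\mathcal J$. In particular, $p\in\mathcal J$ if a point of $\mathcal J$ can be reached from $p$ by crossing only red walls, each from left to right.*

*Proof.* Choose the paths of Lemma 1.5 through these vectors. ∎

Two moves cross only red walls, from left to right. Both use $\xi=0$ and $\sigma=-$.

- *Rounding* replaces the strands by the word whose letters are the $\lceil p_a\rceil$, listed in decreasing order of the fractional part of $p_a$. Strands far to the right may be left alone.
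- *Rotation* replaces $c_1c_2\cdots c_j$ by $c_2\cdots c_j\,(c_1+1)$.

In both moves the strands travel to the right, and no two of them become congruent modulo $\mathbb Z$ on the way.

### *The ideal of negative points*

Call a point *negative* if $p_1<0$, and let $\mathcal I$ be the ideal generated by the negative points.

**Theorem 1.10.** $\mathcal I(h,h)=I$.

*Proof.* For $0\le j<k$, let $\mathcal I_j$ be generated by the negative points with $p_{a+1}>p_a+1$ for some $a\le j$. Thus $\mathcal I_0=0$. Put $\mathcal I_k=\mathcal I$.

Fix $j\ge1$. We use words of length $j$, with $\xi=0$, $\sigma=-$ and fixed strands $h_{j+1},\dots,h_k$. Let $p^\circ$ be the word $0,1,\dots,j-1$, and let $p^+$ be obtained from it by translating these $j$ strands past all the $\theta_i$. Let $\psi\in\mathcal A(h,p^\circ)$ come from the reduced path which goes to $p^+$, brings the $j$ strands close together, reverses them, and spreads them out.

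*Step 1: $\psi\psi^*$ is congruent modulo $\mathcal I_{j-1}$ to a unit times $\rho_j$.* Put
$$f_a(z)=\prod_{i:\,m_i\ge a}(z-u_i),\qquad G=\prod_{a\le j}f_a(X_a),\qquad D_j'=\prod_{a+1<b\le j}(X_b-q^2X_a).$$
The round trip $p^+\to p^\circ\to p^+$ is multiplication by $G$, and
$$\psi\psi^*=D_j\partial_{w_0}\cdot G\cdot D_j'\partial_{w_0}.$$

For $a<j$, move only the first $a$ strands of $p^+$ to their places in $p^\circ$, and return. This passes through a generator of $\mathcal I_{j-1}$, and it gives
$$f_1(X_1)\cdots f_a(X_a)\,(X_{a+1}-q^2X_a)\,1_{p^+}\in\mathcal I_{j-1}.$$
Modulo $\mathcal I_{j-1}$ we may therefore substitute $q^2X_a$ for $X_{a+1}$ in $G$, successively for $a=j-1,\dots,1$. The result is $\prod_af_a(q^{2(a-1)}X_1)\doteq F_j(X_1)$. By Lemma 1.6(b), $\psi\psi^*$ is congruent to a unit times $E_j\,g$, where $g$ is the polynomial $\partial_{w_0}(F_j(X_1)D_j')$.

Write $\partial_{w_0}=\partial_{j-1}\cdots\partial_1\partial'$, where $\partial'$ belongs to the longest permutation of $2,\dots,j$. The degree of $D_j'$ is $\binom{j-1}2$. So a monomial of $D_j'$ survives $\partial'$ only if its exponents of $X_2,\dots,X_j$ are $0,\dots,j-2$ in some order. Among these variables only $X_j$ reaches degree $j-2$ in $D'_j$, and the coefficient of $X_j^{j-2}$ is $D'_{j-1}$. By induction exactly one monomial survives, and its coefficient is $1$. Thus $\partial'(D_j')=\pm1$, and
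$$g=\pm\partial_{j-1}\cdots\partial_1F_j(X_1)=\pm F_j[X_1,\dots,X_j].$$

Since $p^\circ$ is negative, Step 1 shows that $I\subseteq\mathcal I(h,h)$.

*Step 2: the reverse inclusion.* Let $\mathcal J(p',p)$ consist of the $x$ with $\mathcal A(h,p')\,x\,\mathcal A(p,h)\subseteq I$. This is a saturated ideal with $\mathcal J(h,h)=I$. We assume $\mathcal I_{j-1}\subseteq\mathcal J$ and prove $\mathcal I_j\subseteq\mathcal J$.

We begin with $p^\circ$. Every other word in the letters $0,\dots,j-1$, each used once, is nonstandard. So the following claim applies to those words.

*Claim.* Let $\mathbf c\ne p^\circ$ be a word in the letters $0,\dots,j$ which contains $0$. If all such words with a larger sum of letters (including $p^\circ$, if its sum is larger) are in $\mathcal J$, then $\mathbf c\in\mathcal J$.

If $\mathbf c$ contains $j$, it omits a smaller positive letter, so $\mathbf c\in\mathcal I_{j-1}$. Otherwise, consider a rearrangement of $\mathbf c$ with $c_1\ne0$ or $c_1=c_2=0$. Its rotation still contains $0$ and has a larger sum, so the rearrangement is in $\mathcal J$ by Lemma 1.9. Lemma 1.8 now puts every nonstandard rearrangement in $\mathcal J$. The only standard word without negative letters is $p^\circ$, so the claim follows.

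Next suppose that the nonstandard rearrangements of $p^\circ$ are in $\mathcal J$. We show that $p^\circ\in\mathcal J$. If $w(a)<w(a+1)$ for some $a<j$, then exchanging the $a$th and $(a+1)$st letters gives a point of $\mathcal J$ between $p^\circ$ and $w^{-1}h$. For every other $w$, the vector $w_0h$ is between $p^\circ$ and $w^{-1}h$. By Lemma 1.5, $\mathcal A(h,p^\circ)$ is spanned by $\tilde H_k\psi$ and by morphisms through points of $\mathcal J$. Applying $*$ and Step 1,
$$\mathcal A(h,p^\circ)\mathcal A(p^\circ,h)\subseteq\tilde H_k\psi\psi^*\tilde H_k+I\subseteq I.$$
By downward induction on the sum of the letters, every word in $0,\dots,j$ which contains $0$ is in $\mathcal J$.

Finally, let $p$ be a generator of $\mathcal I_j$ which is not a generator of $\mathcal I_{j-1}$. Given $w$, move its last $k-j$ strands far to the right and spread them out in the order prescribed by $w$. The result is between $p$ and $w^{-1}h$, so by Lemma 1.9 we may assume that these strands are $h_{j+1},\dots,h_k$. Translate the first $j$ strands to the right, if necessary, until $-1<p_1<0$, and round. This gives one of the words just treated. By Lemma 1.9, $p\in\mathcal J$. ∎

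## 2. Bases and semisimplicity

### *A cellular basis*

We recall the generic representations of $H_k$ ([AK]; see [HR, §2]). The algebra $(H_k)_{\mathbb K}$ is split semisimple. Its simple modules $H^\lambda$ have bases indexed by standard tableaux $L$. On these, $X_a$ acts by $CT(L(a))$, where $L(a)$ is the box containing $a$, and $CT(b)=u_iq^{2c}$ for a box $b$ of content $c$ in $\lambda^{(i)}$.

The restriction of $H^\lambda$ to $H_j$ is a sum of modules $H^\nu$ with $\nu\subseteq\lambda$. Its restriction to $\langle T_1,\dots,T_{k-1}\rangle$ is induced from the product of the type $A$ modules for the $\lambda^{(i)}$. So it contains the sign (respectively trivial) representation exactly when each $\lambda^{(i)}$ has at most one column (respectively row).

For a point $p$, let $\lfloor p\rfloor$ be obtained by rounding each strand down to $\frac1r\mathbb Z$. Compare these vectors coordinatewise. Given $\lambda\in\hat A_k^m$, choose a standard tableau for each $\lambda^{(i)}$, and place its word with $\xi=\theta_i$ and $\sigma=+$. This gives a point $p_\lambda$ whose strands are indexed by the boxes of $\lambda$. Its chamber does not depend on the choices, because the order of two boxes of $\lambda^{(i)}$ whose contents differ by at most $1$ is the same in all standard tableaux.

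Write $\nu<\lambda$ if $\lfloor p_\nu\rfloor<\lfloor p_\lambda\rfloor$. For a filling $L$ of $\lambda$ by $1,\dots,k$, let $\psi_L\in\mathcal A(h,p_\lambda)$ come from a reduced path taking the strand of $L(a)$ to $h_a$.

**Proposition 2.1.**

(a) *Every point $p$ lies in the ideal generated by $\mathcal I$ and the $p_\lambda$ with $\lambda\in\hat A_k^m$ and $\lfloor p_\lambda\rfloor\le\lfloor p\rfloor$.*

(b) *Modulo $\mathcal I$ and the ideal generated by the $p_\nu$ with $\nu<\lambda$, the space $\mathcal A(h,p_\lambda)$ is spanned over $\mathcal Z$ by the $\psi_L$ with $L$ standard.*

*Proof.* Let $p$ be a point which is not negative, and put $v=\lfloor p\rfloor$. Let $\mathcal J$ be generated by $\mathcal I$ and the points $p'$ with $\lfloor p'\rfloor<v$.

The strands with $v_a\in\theta_i+\mathbb Z$, listed by increasing $p_a-v_a$, give a word with letters $v_a-\theta_i$. Without changing the chamber or $v$, we may put the strands in the positions of these $r$ words, with $\xi=\theta_i$ and $\sigma=+$.

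Take any rearrangement of the $i$th word, and move its first strand from $\theta_i+c_1+\delta$ to $\theta_i+c_1-\delta$. The new point is in $\mathcal J$.

- If $c_1\ne0$, no wall is crossed, so the word is in $\mathcal J$.
- If $c_1=0$, one red wall is crossed, so $(Y_1-u_i)1_{\mathbf c}\in\mathcal J$. If also $c_2=0$, Lemma 1.7(c) puts the word in $\mathcal J$.

Thus Lemma 1.8 applies. It shows that $p\in\mathcal J$ unless all $r$ words are standard. In that case let $\lambda$ be their shape. The inequality $v\ge0$ says that $\theta_i+1-\ell(\lambda^{(i)})\ge0$ for all $i$, that is, $\lambda\in\hat A_k^m$. So $p$ is in the chamber of $p_\lambda$, and (a) follows by induction on $v$.

Now let $p=p_\lambda$. Lemma 1.8 also shows that the variable of a box $b$ acts on $1_p$ as $CT(b)$ modulo $\mathcal J$. By Lemma 1.5 and (a), it remains to show that $\psi_L$ can be chosen in $\mathcal J$ when $L$ is not standard.

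Such an $L$ has a box $b'$, immediately to the right of or below a box $b$, whose entry is smaller than that of $b$. Some standard tableau has consecutive entries in $b$ and $b'$. Exchange the corresponding letters of its word. This crosses one wall, and that wall separates $p_\lambda$ from the end of the path for $L$. The new word is nonstandard, so the path can be taken through a point of $\mathcal J$. ∎

**Theorem 2.2.** *For every commutative ring $R$, every $q\in R^\times$ and all $u_1,\dots,u_r\in R$, the elements*
$$\psi_L\psi_{L'}^*,\qquad L,L'\text{ standard of the same shape }\lambda\in\hat A_k^m,$$
*are a cellular basis of $(A_k^m)_R$ in the sense of* [GL]. *The kernel of $H_k\to A_k^m$ is the common annihilator of the $H^\lambda$ with $\lambda\in\hat A_k^m$.*

*Proof.* It suffices to work over $\mathcal Z$. By Theorem 1.10 and Proposition 2.1(a), $A_k^m$ is spanned by the spaces $\mathcal A(h,p_\lambda)\mathcal A(p_\lambda,h)$. Proposition 2.1(b), its image under $*$, and induction on $\lambda$ show that the stated elements span. Proposition 2.1(b) also gives the multiplication rule for a cellular basis.

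Let $\lambda\in\hat A_k^m$, and let $H^\nu$ be a constituent of the restriction of $H^\lambda$ to $H_j$. If $E_jH^\nu\ne0$, then each $\nu^{(i)}$ has at most one column. In that case the values $CT(b)$ for $b\in\nu$ are $j$ distinct roots of $F_j$, so $F_j[X_1,\dots,X_j]$ acts on $H^\nu$ by $0$. Thus every $\rho_j$ kills $H^\lambda$.

It follows that $(A_k^m)_{\mathbb K}$ maps onto $\bigoplus_{\lambda\in\hat A_k^m}\operatorname{End}(H^\lambda)$. The dimension of this algebra is the size of our spanning set. Hence the spanning set is a basis, and the map is injective on $A_k^m$. ∎

In particular, let $U$ be an $H_k$-module which is free over $\mathcal Z$. If all the constituents of $U_{\mathbb K}$ are indexed by $\hat A_k^m$, then $U$ is an $A_k^m$-module.

### *Semisimplicity*

Put $[e]=1+q^2+\cdots+q^{2(e-1)}$ and $[k]!=[1][2]\cdots[k]$.

**Theorem 2.3.** *Let $K$ be a field and $r\ge2$. Then $(A_k^m)_K$ is semisimple if and only if both of the following hold:*

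(i) *$u_j\ne q^{2d}u_i$ whenever $i\ne j$ and $|d|<k$;*

(ii) *$[k]!\ne0$ or $m=(1,\dots,1)$.*

*Proof.* Let $U$ be the $H_k$-module induced from the trivial representation $T_a\mapsto q$. It is the space of polynomials of degree less than $r$ in each variable, with $T_a$ acting by (1.3). The constituents of $U_{\mathbb K}$ are indexed by the $\binom{k+r-1}k$ shapes whose components have at most one row. So $U$ is an $A_k^m$-module.

Endomorphisms of $U_K$ correspond to vectors on which every $T_a$ acts by $q$. By (1.3), these are the symmetric polynomials in $U_K$. Hence $\operatorname{End}(U_K)$ is a quotient of the ring of symmetric polynomials, and it has dimension $\binom{k+r-1}k$.

For each of these shapes, take the ideal of symmetric polynomials vanishing at its multiset of values $CT(b)$. The product of these ideals kills $U$, and therefore kills $U_K$. If $(A_k^m)_K$ is semisimple then so is $\operatorname{End}(U_K)$, and so the multisets remain distinct over $K$. But if $u_j=q^{2d}u_i$ with $0\le d<k$, the shape with $\lambda^{(i)}=(k)$ has the same multiset as the shape with $\lambda^{(i)}=(d)$ and $\lambda^{(j)}=(k-d)$. So (i) is necessary.

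The Specht modules $S^\lambda$ of [DJM] are $\mathcal Z$-free lattices in the $H^\lambda$. We claim that $(A_k^m)_K$ is semisimple if and only if the $S_K^\lambda$, for $\lambda\in\hat A_k^m$, are absolutely simple and pairwise nonisomorphic. Sufficiency follows by counting dimensions. For necessity, the cell modules of a semisimple cellular algebra have this property [GL, Theorem 3.8]. Our cell modules are also lattices in the $H^\lambda$, and by the Brauer–Nesbitt theorem two lattices in one module have reductions with the same composition factors.

Now assume (i). By [DM], $(H_k)_K$ is Morita equivalent to the direct sum, over $k_1+\cdots+k_r=k$, of the tensor products of the type $A$ Hecke algebras of the $S_{k_i}$. Under this equivalence $S_K^\lambda$ corresponds to $\bigotimes_iS_K^{\lambda^{(i)}}$. If (ii) holds, these modules are absolutely simple and distinct for $\lambda\in\hat A_k^m$.

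If (ii) fails, then $m_i\ge2$ for some $i$, and $[e]=0$ for some $e$ with $2\le e\le k$. Then $S_K^{(e)}$ is a composition factor of $S_K^{(e-1,1)}$. Place these two partitions in component $i$, and a row of length $k-e$ in another component. The two resulting shapes violate the criterion. ∎

### *The $q$-rook monoid algebra*

**Remark 2.4.** Let $k\ge2$ and $m=(k,1)$. Comparing the actions on the five simple modules of $(H_2)_{\mathbb K}$ gives
$$\rho_2\doteq(T_1-q)(X_1-u_1)(X_2-u_1)\quad\text{in }H_2.$$
For $(u_1,u_2)=(1,0)$, the relations $\rho_1=\rho_2=0$ are equivalent to (B2) and (B4) of [HR], because $(1-X_1)(1-X_2)$ commutes with $T_1$. So $R_k(q)$ maps onto $(A_k^m)_{\mathbb C}$. Both have dimension $\sum_j\binom kj^2j!$, by [So] and Theorem 2.2, so they are isomorphic. Theorem 2.3 then becomes the criterion $[k]!\ne0$ of [HR]. This example also shows that the list (1.2) need not be minimal.

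## 3. Schur–Weyl dualities

### *Tensor space*

Write $H=H_k$. After permuting the $u_i$, assume that $m_1\ge\cdots\ge m_r$. For a composition $\mu=(\mu_1,\dots,\mu_{m_1})$ of $k$, with zero parts allowed, put

$$g_\mu=\Big(\sum_{w\in S_\mu}q^{\ell(w)}T_w\Big)\prod_{i=1}^r\ \prod_{a=1}^{\mu_1+\cdots+\mu_{m_1-m_i}}(X_a-u_i),\qquad \mathbb T=\bigoplus_\mu Hg_\mu.\tag{3.1}$$

The algebra $\mathcal S(R)=\operatorname{End}_{H_R}(\mathbb T_R)$ is the cyclotomic $q$-Schur algebra of [DJM] for the multicompositions with $m_i-m_{i+1}$ rows in component $i$, where $m_{r+1}=0$.

We use two consequences of the semistandard basis theorem [DJM, Theorem 4.14 and Corollary 4.15].

- Each $Hg_\mu$ is a free direct summand of $H$ over $\mathcal Z$.
- The multiplicity of $H^\lambda$ in $\mathbb T_{\mathbb K}$ is $\prod_in_i$, where $n_i$ is the number of column strict tableaux of shape $\lambda^{(i)}$ with entries at most $m_i$.

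So $\mathbb T$ is an $A_k^m$-module of rank $(m_1+\cdots+m_r)^k$. For $r=1$ it is the usual quantum tensor space.

The usual trace on $H$ can degenerate when the $u_i$ are not invertible, so we use a different form. Put $\omega=(r-1,\dots,r-1)$, and let $\tau\colon H\to\mathcal Z$ be the coefficient of $X^\omega$ in the basis $\{X^\alpha T_w\}$.

**Lemma 3.2.** *The pairing $(x,x')\mapsto\tau(xx')$ on $H$ is perfect. So is the pairing $Hg_\mu\times g_\mu H\to\mathcal Z$ given by $\langle xg_\mu,g_\mu x'\rangle=\tau(xg_\mu x')$.*

*Proof.* Grade $H$ by $\deg X_a=\deg u_i=1$. The entry $\tau(T_{v^{-1}}X^{\omega-\alpha}\cdot X^\beta T_w)$ of the Gram matrix has degree $|\beta|-|\alpha|$. So the determinant has degree $0$, and it may be computed at $u_1=\cdots=u_r=0$.

There $H_a$ vanishes in degrees greater than $a(r-1)$, so $X_1^{r-1}\cdots X_{a-1}^{r-1}X_a^r=0$. Hence the entry is $0$ when $\beta>\alpha$ lexicographically. When $\beta=\alpha$ the entry is $\delta_{vw}$, since $X^\omega$ is central. The determinant is therefore $1$.

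Since $Hg_\mu$ is a direct summand of $H$, its dual is
$$H/\{x'\mid\tau(Hg_\mu x')=0\}=H/\{x'\mid g_\mu x'=0\}\cong g_\mu H.\qquad∎$$

### *Clusters*

Fix an integer $N\ge m_1+k$. We now apply Sections 1 and 2 with $q$ replaced by $-q^{-1}$ and $m_i$ replaced by $N-m_i+1$. The algebra $\tilde H_k$ is unchanged, and
$$\theta_i=N-m_i+(i-1)/r.$$
From here on $\mathcal A$, $\mathcal I$, $p_\lambda$ and $\psi_L$ refer to these new data, and $\bar{\mathcal A}=\mathcal A/\mathcal I$.

The new row bounds are at least $k$. So $\bar{\mathcal A}(h,h)$ is a quotient of $H$ which is free of rank $r^kk!$, and therefore $\bar{\mathcal A}(h,h)=H$. All strands of $p_\lambda$ are less than $N$ exactly when $\lambda^{(i)}_1\le m_i$ for all $i$. These shapes are the transposes of those in $\hat A_k^m$.

Use words of length $k$, with $\xi=0$ and $\sigma=-$. Let $p^\mu$ be the weakly decreasing word in which $N-m_1+c$ occurs $\mu_c$ times, for $1\le c\le m_1$. Its strands form clusters of sizes $\mu_1,\mu_2,\dots$ from left to right, separated by gaps greater than $1$. The $c$th cluster is to the left of $\theta_i$ exactly when $c\le m_1-m_i$.

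**Lemma 3.3.** *If all strands of $p$ are less than $N$, then $\bar{\mathcal A}(h,p)=\sum_\mu\bar{\mathcal A}(h,p^\mu)\,\bar{\mathcal A}(p^\mu,p)$.*

*Proof.* Let $\mathcal C$ be the ideal generated by $\mathcal I$ and the $p^\mu$. Let $\mathcal J(p',p)$ consist of the $x$ with $\mathcal A(h,p')x\subseteq\mathcal C$. This is a saturated ideal containing $\mathcal C$. By rounding, it suffices to show that every word with letters at most $N$ is in $\mathcal J$.

Use downward induction on the sum of the letters. By rotation and Lemma 1.9, a word whose first letter is less than $N$ is in $\mathcal J$.

Every weakly decreasing word is in $\mathcal J$. Either it is some $p^\mu$, or its leftmost cluster is to the left of all the $\theta_i$. In the second case that cluster can be moved below $0$ without crossing a wall.

For the other words with a given multiset of letters, use downward induction in lexicographic order. Let $c$ be the first letter which exceeds its predecessor.

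- If the predecessor is at most $c-2$, exchange the two letters. By Lemma 1.7(a) this gives a larger word in the same chamber.
- If $c$ is preceded by $(c-1)(c-1)$, exchange it with its predecessor. The new word is larger, so Lemma 1.7(b),(c) show that the original word is in $\mathcal J$.
- Otherwise the word begins $\mathbf d\,c^a(c-1)\,c$, where $a\ge0$ and all letters of $\mathbf d$ exceed $c$. The word beginning $\mathbf d\,c^{a+1}(c-1)$ is larger. In the word beginning $\mathbf d\,(c-1)\,c^{a+1}$, the letter $c-1<N$ can be moved to the front. Both words are in $\mathcal J$, and Lemma 1.7(d) applies. ∎

Let $Q$ be the quotient of $\bigoplus_\mu Hg_\mu\otimes_{\mathcal Z}g_\mu H$ by the relations
$$x\zeta\otimes g_\nu x'=xg_\mu\otimes\zeta x'\qquad(x,x'\in H,\ \ \zeta\in g_\mu H\cap Hg_\nu).$$
Put $d=\sum_{\lambda\in\hat A_k^m}d_\lambda^2$.

**Proposition 3.4.** *The map $Q\to H$ given by $xg_\mu\otimes g_\mu x'\mapsto xg_\mu x'$ is an isomorphism onto a free direct summand $J$ of rank $d$.*

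*Proof.* Let $p,p'$ range over the $p^\mu$ and those $p_\lambda$ whose strands are all less than $N$. Put
$$B=\bigoplus_{p,p'}\bar{\mathcal A}(p',p),\qquad M=\bigoplus_p\bar{\mathcal A}(h,p),\qquad M^*=\bigoplus_p\bar{\mathcal A}(p,h).$$
Then $B$ is an algebra, $M$ is a right $B$-module and $M^*$ is a left $B$-module.

By Proposition 2.1 and induction on $\lambda$, the space $M\otimes_BM^*$ is spanned by the $d$ tensors $\psi_L\otimes\psi_{L'}^*$ belonging to these $\lambda$. By Theorem 2.2, their products are part of a basis of $H$. So composition identifies $M\otimes_BM^*$ with a free direct summand $J$ of rank $d$.

Let $\mathcal N_\mu\subseteq\mathcal A(p^\mu,p^\mu)$ be the nil Hecke algebra of $S_\mu$, and let $\partial_\mu$ belong to the longest element of $S_\mu$. Choose $f\in P$ with $\partial_\mu(f)=1$, and put $e_\mu=\partial_\mu\circ f$. This operator projects $P$ onto $P^{S_\mu}$, so $\mathcal N_\mu e_\mu\mathcal N_\mu=\mathcal N_\mu$.

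Let $e=\sum_\mu e_\mu\in B$. Lemma 3.3 and its image under $*$ give $M=MeB$ and $M^*=BeM^*$. So $Be\otimes_{eBe}eM^*\to M^*$ is onto. Its kernel $C$ satisfies $eC=0$, and hence $M\otimes_BC=MeB\otimes_BC=0$. Therefore
$$Me\otimes_{eBe}eM^*\cong M\otimes_BM^*\cong J.$$

Let $\iota_\mu=\Phi(h,p^\mu)\in\mathcal A(h,p^\mu)$. In Lemma 1.5 choose paths which first reorder each cluster, then go to a rearrangement of $h$ with no further mirror crossing, and then reorder the separated strands. This gives
$$\mathcal A(h,p^\mu)=\tilde H_k\,\iota_\mu\,\mathcal N_\mu.$$
Put $a_\mu=\iota_\mu e_\mu$ and $b_\mu=\partial_\mu\iota_\mu^*$. Since $\mathcal N_\mu\partial_\mu=P\partial_\mu$ and $\partial_\mu\mathcal N_\mu=\partial_\mu P$, we have
$$Me_\mu=Ha_\mu\qquad\text{and}\qquad e_\mu M^*=b_\mu H.$$

The red labels in $\iota_\mu$ give the double product in (3.1). By Lemma 1.6(b), applied to each cluster with $-q^{-1}$ in place of $q$, the ghost labels times $\partial_\mu$ give the sum in (3.1), up to a unit. Hence $a_\mu b_\mu\doteq g_\mu$. Rescale $a_\mu$ so that equality holds.

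For $y\in Me_\mu$ and $y'\in e_\mu M^*$, send $y\otimes y'$ to $yb_\mu\otimes a_\mu y'\in Q$. If $\varphi\in e_\mu Be_\nu$, then $a_\mu\varphi\in Ha_\nu$ and $\varphi b_\nu\in b_\mu H$. So $\zeta=a_\mu\varphi b_\nu$ lies in $g_\mu H\cap Hg_\nu$, and the relation for $\zeta$ says that our map is balanced over $\varphi$.

We obtain a surjection $Me\otimes_{eBe}eM^*\to Q$. Its composite with $Q\to H$ is the isomorphism onto $J$ found above. Hence $Q\cong J$. ∎

### *A Schur–Weyl duality for $A_k^m$*

**Theorem 3.5.** *For every commutative ring $R$, every $q\in R^\times$ and all $u_1,\dots,u_r\in R$, the action on $\mathbb T_R$ gives an isomorphism*
$$(A_k^m)_R\ \xrightarrow{\ \sim\ }\ \operatorname{End}_{\mathcal S(R)}(\mathbb T_R).$$
*Thus $H_R$ and $\mathcal S(R)$ have the double centralizer property on $\mathbb T_R$, and the annihilator of $\mathbb T_R$ in $H_R$ is generated by $\rho_2,\dots,\rho_k$.*

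*Proof.* The algebra $\mathcal S(R)$ contains the projections onto the summands of $\mathbb T_R$. For each $\zeta\in g_\mu H\cap Hg_\nu$, it also contains the map $\phi_\zeta\colon xg_\mu\mapsto x\zeta$. Directly from the definition of the pairing,
$$\langle\phi_\zeta(t),\,g_\nu x'\rangle=\langle t,\,\zeta x'\rangle\qquad(t\in H_Rg_\mu).$$

Let $f\in\operatorname{End}_{\mathcal S(R)}(\mathbb T_R)$. Then $f$ preserves the summands and commutes with the $\phi_\zeta$. So $t\otimes t'\mapsto\langle f(t),t'\rangle$ is a well defined map $Q\to R$, and by Lemma 3.2 it determines $f$. Using Proposition 3.4, we obtain maps
$$(A_k^m)_R\longrightarrow\operatorname{End}_{\mathcal S(R)}(\mathbb T_R)\hookrightarrow\operatorname{Hom}_{\mathcal Z}(J,R).$$

The composite sends the image of $y\in H_R$ to the functional $x\mapsto\tau(yx)$. Since $J$ is a direct summand of $H$, Lemma 3.2 shows that the composite is surjective. Its source and target are free $R$-modules of the same rank $d$, by Theorem 2.2 and Proposition 3.4. So the composite is bijective, and hence both maps are bijective. ∎

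**Remark 3.6.** Suppose that $R$ is a field and $H_R$ is semisimple. By Theorem 2.2, $(A_k^m)_R$ is then the row quotient of [LV]. So (1.2) presents the centralizer algebras of parabolic Verma modules found there, for every Levi subalgebra. When $R=\mathbb C$, the module $\mathbb T_R$ has the same constituents and multiplicities as the Sakamoto–Shoji module $V^{\otimes k}$ ([SS]; see [HR, Theorem 3.10]). So the $\rho_j$ also generate the kernel of that action. For nonsemisimple parameters, Theorem 3.5 concerns the algebra $\mathcal S(R)$; we make no claim that $\mathcal S(R)$ is the image of a quantum group.
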